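\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\setlist[itemize]{leftmargin=38pt,labelsep=10pt,itemsep=5pt,topsep=5pt}

\begin{document}

\title[A short existence proof for a Minkowski-curvature equation]
{A short existence proof for an indefinite Minkowski-curvature equation
with super-exponential nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Boscaggin, Feltrin and Zanolin proved that the periodic and Neumann problems for
\[
\biggl(\frac{u'}{\sqrt{1-(u')^{2}}}\biggr)'+a(t)g(u)=0
\]
have a positive solution for a class of sign-changing weights $a$ of negative
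mean, provided that $g$ is superlinear at zero and is large compared with its
primitive at infinity. We derive their theorem from one pointwise energy
inequality and Schauder's fixed point theorem. The argument needs neither the
monotonicity of $g$ nor the finiteness of the number of sign changes of $a$,
and it lowers the constant in the growth condition.
\end{abstract}

\maketitle

\section{Introduction}\label{section-1}

This paper deals with positive solutions, under periodic or Neumann boundary
conditions, of the equation
\begin{equation}\label{eq-intro}
\biggl(\frac{u'}{\sqrt{1-(u')^{2}}}\biggr)'+a(t)g(u)=0.
\end{equation}
Here the weight $a(t)$ takes both signs on $[0,T]$, while $g(u)$ is continuous,
vanishes at $u=0$ and is positive for $u>0$.

The operator in \eqref{eq-intro} is the curvature of a spacelike graph in the
Minkowski plane, and it is the main example of the singular $\varphi$-Laplacians
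studied in \cite{BeMa-07}. With an indefinite weight it behaves quite differently
from $u''$. Let $g(u)=\lambda u^{p}$ with $p>1$, and let $a(t)$ have negative mean
and finitely many sign changes. The semilinear equation then has a positive
solution for each $\lambda>0$, see \cite{FeZa-15}. For \eqref{eq-intro}, Boscaggin
and Feltrin found two positive periodic solutions when $\lambda$ is large and
showed that there are none when $\lambda$ is small \cite{BoFe-20jde}. Pairs of
solutions of Neumann problems are obtained in \cite{BoFe-20na,Zi-26}.

Boscaggin, Feltrin and Zanolin \cite[Theorem~2.1]{BoFeZa-23} discovered that no
large parameter is needed if the quotient of $g(u)$ by its primitive $G(u)$ stays,
at infinity, above a constant determined by the weight. (The solution need not be
unique \cite{Xi-26a}.) Their proof computes a Leray--Schauder degree along two
homotopies and uses weak and strong maximum principles. Its main step follows a
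large solution from its maximum point through the successive nodal intervals of
$a(t)$, showing that the slope remains close to $\pm1$. In a recent extension to
radial Neumann solutions in a ball, Xiao \cite{Xi-26b} replaces this iteration by
an estimate up to a first return time. That proof still uses the two degree
computations, the location of the maximum, the nodal decomposition of the weight
and the eventual monotonicity of $g(u)$.

Our purpose is to give a short, self-contained proof of the theorem of
\cite{BoFeZa-23} in which none of these ingredients occurs. Some hypotheses
disappear with them. For instance, the model result
\cite[Theorem~1.1]{BoFeZa-23} holds with no condition on the zeros of the weight.

\begin{theorem}\label{th-intro}
Let $g(u)=e^{u^{p}}-1$ with $p>1$. If $a\colon\mathbb{R}\to\mathbb{R}$ is
continuous, $T$-periodic, positive somewhere and such that
$\int_{0}^{T}a(t)\dd t<0$, then \eqref{eq-intro} has a positive $T$-periodic
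solution.
\end{theorem}

The idea is to replace $a(t)$ by $a(t)-\mu$, where the constant $\mu$ is a new
unknown. By Schauder's theorem, it is enough to show that $\mu<0$ for small
solutions and $\mu>0$ for large ones. The shifted equation is again of the form
\eqref{eq-intro}, and a periodic or Neumann solution of such an equation, with
weight bounded below by $-M\leq0$, satisfies
\[
\frac{1}{\sqrt{1-(u')^{2}}}\leq 1+MG(u).
\]
Near $u=0$ this inequality bounds $u'/u$, so that solutions stay positive and
small ones are almost constant. For large solutions it bounds the quotient of
$u'/\sqrt{1-(u')^{2}}$ by $G(u)$. If $\mu\leq0$, however, the equation makes this
quotient drop, on a single interval where $a(t)\geq0$, by more than the bound
allows.

The tools combined here are known. Our integral operator is a variant of those of
Man\'asevich and Mawhin \cite{MaMa-98} and of Bereanu and Mawhin \cite{BeMa-07}.
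Truncating one coordinate is the usual way of deducing results of
Poincar\'e--Miranda type from a fixed point theorem; see \cite{Fe-15,Ma-13} for
such results in infinite dimension. Small solutions are excluded by normalizing
and integrating the equation, as in \cite{BoFe-20jde,BoFeZa-23,FeZa-15}. The energy
inequality is an instance of the classical monotone energy argument, and may be
seen as a pointwise form of the estimates by which the loss of flux is bounded in
terms of $G$ in \cite[Section~3.2]{BoFeZa-23} and \cite[Proposition~3.1]{Xi-26b}.
Finally, our Riccati-type quotient is modelled on the familiar division of the
equation by $g(u)$, used to show that a negative mean is necessary
(cf.~\cite{FeZa-15}).

Section~\ref{section-2} contains the general statement (Theorem~\ref{th-main}) and
the deduction from it of the theorem of \cite{BoFeZa-23} (Corollary~\ref{cor-BFZ}).
The proof occupies Section~\ref{section-3}.

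\section{Statement of the main result}\label{section-2}

Set $\varphi(s)=s/\sqrt{1-s^{2}}$ for $|s|<1$, so that
$\varphi^{-1}(y)=y/\sqrt{1+y^{2}}$ for $y\in\mathbb{R}$. We study the problem
\begin{equation}\label{pb-main}
(\varphi(u'))'+a(t)g(u)=0,\qquad \mathfrak{B}(u)=0,
\end{equation}
where $\mathfrak{B}(u)=(u(T)-u(0),u'(T)-u'(0))$ in the periodic case and
$\mathfrak{B}(u)=(u'(0),u'(T))$ in the Neumann case. We write
$\|\cdot\|_{\infty}$ for the norm of $L^{\infty}(0,T)$, and
\[
a^{-}(t)=\max\{-a(t),0\},\qquad G(u)=\int_{0}^{u}g(s)\dd s.
\]

\begin{theorem}\label{th-main}
Suppose that $a\in L^{\infty}(0,T)$ and the continuous function
$g\colon[0,+\infty\mathclose{[}\to[0,+\infty\mathclose{[}$ have the following
properties:
\begin{itemize}
\item[$(a_{+})$] $a(t)\geq0$ a.e.\ on some interval
$[\sigma,\tau]\subseteq[0,T]$ with $A:=\int_{\sigma}^{\tau}a(t)\dd t>0$;
\item[$(a_{\#})$] $\int_{0}^{T}a(t)\dd t<0$;
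\item[$(g_{*})$] $g(u)=0$ if and only if $u=0$;
\item[$(g_{0})$] $g(u)/u\to0$ as $u\to0^{+}$, and $g(\omega u)/g(u)\to1$ as
$(u,\omega)\to(0^{+},1)$;
\item[$(g_{\infty})$]
$\displaystyle\liminf_{u\to+\infty}\frac{g(u)}{G(u)}>\frac{2\|a^{-}\|_{\infty}}{A}$.
\end{itemize}
Then, for either choice of $\mathfrak{B}$, problem \eqref{pb-main} has a positive
solution.
\end{theorem}

Solutions are understood in the same sense as in \cite{BoFeZa-23}:
$u\in\mathcal{C}^{1}([0,T])$ satisfies $|u'|<1$ and $\mathfrak{B}(u)=0$, the flux
$\varphi(u')$ is absolutely continuous, and the equation holds almost everywhere.
Positive means $\min_{[0,T]}u>0$.

The theorem of Boscaggin, Feltrin and Zanolin is the next statement, with the
additional hypothesis that $g$ is non-decreasing near infinity.

\begin{corollary}\label{cor-BFZ}
Let $a\in L^{\infty}(0,T)$ satisfy $(a_{\#})$. Suppose that $a(t)>0$ a.e.\ on
pairwise disjoint non-degenerate intervals
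$[\sigma_{i},\tau_{i}]\subseteq[0,T]$, $i=1,\ldots,m$, with $m\geq1$, and that
$a(t)\leq0$ a.e.\ elsewhere. Denote by $A_{i}>0$ the least integral of $a$ over a
subinterval of $[\sigma_{i},\tau_{i}]$ of length $(\tau_{i}-\sigma_{i})/4$. If the
continuous function $g\geq0$ satisfies $(g_{*})$, $(g_{0})$ and
\begin{itemize}
\item[$(g_{\mathrm{SE}})$]
$\displaystyle\liminf_{u\to+\infty}\frac{g(u)}{G(u)}>
\frac{\|a^{-}\|_{\infty}}{\min_{i}A_{i}}$,
\end{itemize}
then, for either choice of $\mathfrak{B}$, problem \eqref{pb-main} has a positive
solution.
\end{corollary}

\begin{proof}
Take $[\sigma,\tau]=[\sigma_{1},\tau_{1}]$. Cutting this interval into four equal
parts gives $A\geq4A_{1}\geq4\min_{i}A_{i}$. Hence $(a_{+})$ holds and
$(g_{\mathrm{SE}})$ implies $(g_{\infty})$.
\end{proof}

Theorem~\ref{th-intro} is also a special case of Theorem~\ref{th-main}. A
continuous weight which is positive somewhere satisfies $(a_{+})$. For
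$g(u)=e^{u^{p}}-1$ we have $g(u)\sim u^{p}$ at zero, whence $(g_{0})$, and
l'H\^opital's rule gives $g(u)/G(u)\to+\infty$ at infinity.

\begin{remark}[Comparison of the growth conditions]\label{rem-2.1}
The threshold in $(g_{\infty})$ is at most half of the one in
$(g_{\mathrm{SE}})$. Moreover, it can be computed on the most favourable
positivity interval, whereas $(g_{\mathrm{SE}})$ is governed by the least
favourable one. We do not claim that it is optimal for a given weight.
\hfill$\lhd$
\end{remark}

\section{Proof of the main result}\label{section-3}

In Section~\ref{section-3.1} we reduce existence to two sign conditions, which are
checked in Section~\ref{section-3.2}. The only topological tool is Schauder's
theorem \cite{Sc-30}: \emph{a continuous map of a non-empty compact convex subset
of a Banach space into itself has a fixed point}.

Throughout, the hypotheses of Theorem~\ref{th-main} are in force, and we put
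$g(s)=G(s)=0$ for $s<0$. Thus $g$ is continuous, $G'=g\geq0$ and $G\geq0$ on
$\mathbb{R}$.

\subsection{A fixed point result}\label{section-3.1}

We embed \eqref{pb-main} in the family of problems
\begin{equation}\label{pb-mu}
(\varphi(u'))'+(a(t)-\mu)g(u)=0,\qquad \mathfrak{B}(u)=0,
\qquad |\mu|\leq\|a\|_{\infty},
\end{equation}
whose solutions we regard as pairs $(u,\mu)$, with $\mu$ a real number.

\begin{lemma}\label{lem-fix}
Suppose that $0<r<R$ are such that:
\begin{itemize}
\item[$(H_{r})$] every solution of \eqref{pb-mu} with $u(0)=r$ has $\mu<0$;
\item[$(H_{R})$] every solution of \eqref{pb-mu} with $u(0)=R$ has $\mu>0$.
\end{itemize}
Then \eqref{pb-mu} has a solution with $\mu=0$ and $r\leq u(0)\leq R$.
\end{lemma}

\begin{proof}
Let $\mathcal{K}\subseteq\mathcal{C}([0,T])$ be the set of $1$-Lipschitz functions
with $r\leq u(0)\leq R$. It is non-empty and convex, and it is compact by the
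Arzel\`a--Ascoli theorem. For $u\in\mathcal{K}$ we have $g(u(0))>0$, so we may
define
\[
\mu_{u}=\frac{\int_{0}^{T}a(s)g(u(s))\dd s}{\int_{0}^{T}g(u(s))\dd s},
\qquad
h_{u}(t)=\int_{0}^{t}(a(s)-\mu_{u})g(u(s))\dd s.
\]
Both $\mu_{u}\in\mathbb{R}$ and $h_{u}\in\mathcal{C}([0,T])$ depend continuously
on $u$. Moreover, $|\mu_{u}|\leq\|a\|_{\infty}$ and $h_{u}(0)=h_{u}(T)=0$.

In the Neumann case let $c_{u}=0$. In the periodic case let $c_{u}$ be the unique
zero of the function $c\mapsto\int_{0}^{T}\varphi^{-1}(c-h_{u}(s))\dd s$, which is
continuous and strictly increasing from $-T$ to $T$. Then
$|c_{u}-c_{v}|\leq\|h_{u}-h_{v}\|_{\infty}$, since otherwise $c_{u}-h_{u}$ and
$c_{v}-h_{v}$ would be strictly ordered on $[0,T]$ and the two integrals could not
both vanish. So $c_{u}$ is continuous in $u$.

Let $P(x)$ be the point of $[r,R]$ nearest to $x\in\mathbb{R}$, and set
\[
(\Psi u)(t)=P(u(0)-\mu_{u})+\int_{0}^{t}\varphi^{-1}(c_{u}-h_{u}(s))\dd s.
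\]
The map $\Psi$ is continuous, and $\Psi(\mathcal{K})\subseteq\mathcal{K}$ because
$|\varphi^{-1}|<1$. Hence it has a fixed point $u$. Differentiation gives
$\varphi(u')=c_{u}-h_{u}$, so $(u,\mu_{u})$ satisfies the differential equation in
\eqref{pb-mu} and $u'(0)=u'(T)=\varphi^{-1}(c_{u})$. The choice of $c_{u}$ then
yields $\mathfrak{B}(u)=0$.

Finally, $u(0)=P(u(0)-\mu_{u})$. If $\mu_{u}>0$ this forces $u(0)=r$, against
$(H_{r})$. If $\mu_{u}<0$ it forces $u(0)=R$, against $(H_{R})$. Therefore
$\mu_{u}=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}\label{section-3.2}

Conditions $(H_{r})$ and $(H_{R})$, as well as positivity, will all come from the
following inequality.

\begin{lemma}\label{lem-energy}
Let $(u,\mu)$ solve \eqref{pb-mu}, and let $M\geq0$ be such that
$a(t)-\mu\geq-M$ a.e. Then
\begin{equation}\label{eq-energy}
\frac{1}{\sqrt{1-(u')^{2}}}\leq1+MG(u)\quad\text{on }[0,T].
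\end{equation}
In particular, $(u')^{2}\leq2MG(u)$ and $|\varphi(u')|\leq1+MG(u)$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq-energy} equals $\sqrt{1+\varphi(u')^{2}}$. The
function $E=\sqrt{1+\varphi(u')^{2}}-MG(u)$ is absolutely continuous, is at most
$1$ at the zeros of $u'$, and satisfies
\[
E'=u'\,(\varphi(u'))'-Mg(u)u'=-(a(t)-\mu+M)\,g(u)\,u'\quad\text{a.e.}
\]
Any $t$ with $u'(t)\neq0$ lies between two consecutive zeros $t_{1}<t_{2}$ of $u'$
(in the periodic case, extend $a$ and $u$ periodically and use Rolle's theorem).
If $u'>0$ between them, then $E$ is non-increasing there and
$E(t)\leq E(t_{1})\leq1$. If $u'<0$, then $E$ is non-decreasing there and
$E(t)\leq E(t_{2})\leq1$. This proves \eqref{eq-energy}. The last assertion holds
because $1+s^{2}/2$ and $|\varphi(s)|$ are both at most $1/\sqrt{1-s^{2}}$.
\end{proof}

We first apply the lemma with $M=2\|a\|_{\infty}$, which is admissible for every
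solution of \eqref{pb-mu}. By $(g_{0})$ we have $G(s)=o(s^{2})$ as $s\to0^{+}$, so
the non-decreasing function
\[
\eta(\rho)=\sup_{0<s\leq\rho}\frac{2\sqrt{\|a\|_{\infty}G(s)}}{s},\qquad\rho>0,
\]
is finite and tends to $0$ as $\rho\to0^{+}$. Let $(u,\mu)$ be a solution with
$u(0)>0$. As long as $u$ remains positive, the lemma gives
$|(\log u)'|\leq\eta(\max u)$, and this bound prevents $u$ from reaching zero.
Hence
\begin{equation}\label{eq-log}
u(t)>0\quad\text{and}\quad
\biggl|\log\frac{u(t)}{u(0)}\biggr|\leq T\eta(\max u),
\qquad\text{for all }t\in[0,T].
\end{equation}

\medskip
\noindent\textbf{Verification of $(H_{r})$.}
We claim that $(H_{r})$ holds for all small $r>0$. If not, there are solutions
$(u_{n},\mu_{n})$ with $\mu_{n}\geq0$ and $r_{n}:=u_{n}(0)\to0$, where
$0<r_{n}\leq1$. Since $|u_{n}'|<1$, we have $\max u_{n}\leq1+T$, and
\eqref{eq-log} improves this to $\max u_{n}\leq r_{n}e^{T\eta(1+T)}\to0$. Using
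\eqref{eq-log} again, we find that $u_{n}/r_{n}\to1$ uniformly. By $(g_{0})$, also
$g(u_{n})/g(r_{n})\to1$ uniformly. Integrating the equation over $[0,T]$ and
recalling $(a_{\#})$, we reach the contradiction
\[
0\leq\mu_{n}\int_{0}^{T}\frac{g(u_{n}(t))}{g(r_{n})}\dd t
=\int_{0}^{T}a(t)\frac{g(u_{n}(t))}{g(r_{n})}\dd t
\longrightarrow\int_{0}^{T}a(t)\dd t<0.
\]
We fix one $r>0$ for which $(H_{r})$ holds.

\medskip
\noindent\textbf{Verification of $(H_{R})$.}
Now let $M=\|a^{-}\|_{\infty}$. By $(g_{\infty})$ there is $K>2M/A$ such that
$G'(s)=g(s)\geq KG(s)>0$ for large $s$. In particular, $G(s)\to+\infty$ as
$s\to+\infty$. We can therefore choose $R>r+T$ with
\begin{equation}\label{eq-R}
\frac{g(s)}{G(s)}\geq K\quad\text{and}\quad M+\frac{1}{G(s)}<\frac{KA}{2},
\qquad\text{for all }s\geq R-T.
\end{equation}
Suppose that $(u,\mu)$ is a solution with $u(0)=R$ and $\mu\leq0$. Then
$u\geq R-T$, because $|u'|<1$, and $a-\mu\geq a\geq-M$ a.e. By
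Lemma~\ref{lem-energy} and \eqref{eq-R}, the absolutely continuous function
\[
z=\frac{\varphi(u')}{G(u)}
\]
satisfies $|z|<KA/2$ on $[0,T]$. On the other hand, $\varphi(u')u'\geq0$, and so
\[
-z'=(a(t)-\mu)\frac{g(u)}{G(u)}+\varphi(u')u'\,\frac{g(u)}{G(u)^{2}}\geq Ka(t)
\quad\text{a.e.\ on }[\sigma,\tau].
\]
Integration gives $KA\leq z(\sigma)-z(\tau)<KA$, which is absurd. Thus $(H_{R})$
holds.

\subsubsection*{Conclusion of the proof}
Lemma~\ref{lem-fix} provides a solution of \eqref{pb-mu} with $\mu=0$ and
$u(0)\geq r>0$. By \eqref{eq-log}, $u$ is a positive solution of \eqref{pb-main}.
\hfill\qed

\begin{remark}\label{rem-3.1}
In the Neumann case, if $\sigma=0$ or $\tau=T$, then $z$ vanishes at that
endpoint, and the same proof allows the factor $2$ in $(g_{\infty})$ to be removed.
Consider the Neumann example of \cite[Figure~2]{BoFeZa-23}, in which $a=1$ on
$[0,1\mathclose{[}$, $a=-10$ on $[1,2]$ and $g(u)=u^{2}e^{\kappa u}$, so that
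$g(u)/G(u)\to\kappa$. We obtain a positive solution for $\kappa>10$, while
$(g_{\mathrm{SE}})$ requires $\kappa>40$.
\hfill$\lhd$
\end{remark}

\begin{remark}\label{rem-3.2}
Besides existence, the argument in \cite{BoFeZa-23} gives a non-zero topological
degree and a description of the shape of large solutions of the equation. Neither
is part of the statement of their theorem, and we do not recover them here.
\hfill$\lhd$
\end{remark}

\end{document}
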